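\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\LL}{\mathcal L}
\newcommand{\dH}{d_{\mathrm H}}

\begin{document}

\title{Extreme leaves and the dimension of the space of geodesic laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhu and Bonahon that the space of geodesic laminations on a compact surface $S$ has Hausdorff dimension $0$ for the Hausdorff metric. The point is that every finite path which a lamination follows through a triangulation is followed by one of a bounded number of leaf segments. The same method lowers their upper bound for the dimension of the $d_{\log}$ metric from $9|\chi(S)|-1$ to $3|\chi(S)|$.
\end{abstract}

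\maketitle

Throughout this article, $S$ is a compact connected surface with $\chi(S)<0$, which may be non-orientable and may have boundary. It carries an arbitrary riemannian metric of negative curvature with totally geodesic boundary.

The geodesic laminations of $S$ form a compact space $\LL(S)$, whose Hausdorff metric $\dH$ is recalled in Section~\ref{sect:Lam}. Birman and Series \cite{BirSer} discovered that all laminations together occupy a subset of $S$ of Hausdorff dimension only $1$. Thurston \cite[\S10]{Thu} showed that the closure of the set of multicurves in $\LL(S)$ has dimension $0$, and Zhu and Bonahon \cite{ZhuBon} extended this to the whole space.

\begin{theorem}[Zhu--Bonahon]
\label{thm:Main}
Equipped with $\dH$, the space $\LL(S)$ has Hausdorff dimension $0$.
\end{theorem}

Our purpose is to give a simpler proof. As in \cite{ZhuBon}, we sort laminations according to the set of combinatorial paths of length $m$ that they follow. The difficulty is to show that only polynomially many sets occur. Counting individual paths, as in \cite{BirSer}, is not enough, because the size of these sets is unbounded.

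Zhu and Bonahon solve this problem in a fattened train track. They reduce to laminations that cross every edge, and draw auxiliary arcs of two types, called zippers, in the complement of the lamination. They then show that the zippers are embedded, disjoint and well defined, recover the paths from the zippers, and count the zippers.

We use neither train tracks nor auxiliary arcs. In each corner of a triangulation, we keep the first and the last arc of the lamination. Every path followed by the lamination is followed by a piece of leaf passing through one of these extreme arcs (Lemma~\ref{lem:Extreme}), simply because an end point of the intersection of two intervals is an end point of one of them. A bounded number of leaf segments therefore carries all the information, and it only remains to count these.

Several ingredients have earlier sources. The diameter estimate of Lemma~\ref{lem:Diameter} is the analogue of \cite[Lemma~9]{ZhuBon}, and leaves in extreme position already appear in that article, where they guide the zippers. Describing disjoint arcs by crossing numbers and end points is the method of \cite{BirSer}, also used in \cite{ZhuBon}. Lemma~\ref{lem:Extreme} adapts the classical fact that the intervals of continuity of the iterates of an interval exchange are bounded by orbits of its discontinuities \cite{Kea}. A similar statement for the Burrows--Wheeler transform of a finite word is \cite[Theorem~4]{Pre}.

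Zhu and Bonahon also introduce the metric $d_{\log}=1/\bigl|\log\min\{\dH,\frac14\}\bigr|$, and bound its Hausdorff dimension by $9|\chi(S)|-1$. Our proof of Theorem~\ref{thm:Main} shows at once that this dimension is finite. With one more counting argument, it improves their bound.

\begin{theorem}
\label{thm:Log}
As $\varepsilon$ tends to $0$, the space $\LL(S)$ can be covered by $O\bigl(|\log\varepsilon|^{3|\chi(S)|}\bigr)$ sets of $\dH$--diameter at most $\varepsilon$. In particular, $(\LL(S),d_{\log})$ has Hausdorff dimension at most $3|\chi(S)|$.
\end{theorem}

Theorem~\ref{thm:Main} is proved in Sections~\ref{sect:Lam}--\ref{sect:Dim}, and Section~\ref{sect:Log} is needed only for Theorem~\ref{thm:Log}. We do not revisit the lower bound for the dimension of $d_{\log}$, which comes from \cite{BonZhu}, or the comparison of $d_{\log}$ with a combinatorial metric in \cite{ZhuBon}.

\section{Geodesic laminations}
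\label{sect:Lam}

A \emph{geodesic lamination} $\lambda$ is a non-empty closed subset of $S$ that is a disjoint union of simple complete geodesics, its \emph{leaves}. Components of $\partial S$ are allowed as leaves. The lines tangent to the leaves form a closed subset $\widehat\lambda$ of the projective tangent bundle $PT(S)$. By definition, $\dH(\lambda,\lambda')$ is the Hausdorff distance between $\widehat\lambda$ and $\widehat\lambda'$, for the metric of $PT(S)$ induced by that of $S$.

We take two basic facts for granted: \emph{every geodesic lamination is nowhere dense in $S$, and $(\LL(S),\dH)$ is compact.} See \cite[\S3]{CasBle}, \cite[\S4]{CanEpsGre} or \cite{Bon01}. They are often stated for hyperbolic metrics, but their proofs apply in variable negative curvature.

\section{Geodesic triangulations}
\label{sect:Triang}

Embed $S$ isometrically in a closed riemannian surface $M$, for instance by extending the metric to the double of $S$ when $\partial S\neq\varnothing$. The curvature of $M-S$ plays no role. Fix $\rho>0$ smaller than the convexity radius of $M$, and so small that the shortest geodesic between two points of $S$ at distance at most $\rho$ stays in $S$. This is possible because $\partial S$ is totally geodesic.

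Triangulate $M$ by convex geodesic triangles of diameter less than $\rho$. For such a triangulation $T$, let $\LL(T)$ be the open subset of $\LL(S)$ consisting of the laminations that miss its vertices. Since a lamination is nowhere dense, we can always move the vertices slightly off it. By compactness, \emph{finitely many sets $\LL(T)$ cover $\LL(S)$.} We fix one such $T$, and write $n$ for the number of corners of its triangles.

Let $\lambda\in\LL(T)$. Its leaves are transverse to the edges of $T$, which divide them into arcs that we call \emph{chords}. Each chord joins two different sides of a triangle, and so cuts off a corner. The chords cutting off a given corner form a \emph{band}. They are linearly ordered since they are disjoint, and they form a compact family since $\widehat\lambda$ is closed and $\lambda$ misses the vertices. A non-empty band therefore has a first and a last chord, which we call \emph{extreme}. There are at most $2n$ extreme chords.

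An \emph{interval} is a set $\lambda\cap[x,y]$, where $[x,y]$ is a subarc of an edge with $x,y\in\lambda$, possibly $x=y$. A chord that enters a triangle between the two extreme chords of a band is trapped between them, and belongs to that band. This gives the following property.

\begin{itemize}
\item[$(*)$] The chords of a non-empty band define a monotone bijection between two intervals, whose end points are those of the extreme chords. The direction of this bijection, and the order in which the bands arrive on each side of an edge, do not depend on $\lambda$.
\end{itemize}

A \emph{strand} of length $m$ is a succession of $m$ consecutive chords along a leaf; it may run several times around a closed leaf. Its \emph{itinerary} is the list of the corners that it cuts off, each with the direction of crossing. Let $W_m(\lambda)$ be the set of itineraries of the strands of length $m$ of $\lambda$.

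\begin{lemma}
\label{lem:Diameter}
There are constants $a,b>0$ such that $\dH(\lambda,\lambda')\leq a\,\mathrm e^{-bm}$ whenever $\lambda,\lambda'\in\LL(T)$ satisfy $W_m(\lambda)=W_m(\lambda')$.
\end{lemma}

\begin{proof}
We may assume that $m$ is large, as $\dH$ is bounded. Given $x\in\lambda$, take a strand of length $m$ whose $\lceil m/2\rceil$--th chord contains $x$, and a strand of $\lambda'$ with the same itinerary. There are positive constants $c_i$, independent of $\lambda$, $\lambda'$, $x$ and $m$, with the following two properties.
\begin{itemize}
\item[(a)] The strands lift to geodesic arcs $[p,q]$ and $[p',q']$ in the universal cover of $S$, with $d(p,p')\leq c_1$ and $d(q,q')\leq c_1$.
\item[(b)] The lift $\widetilde x\in[p,q]$ of $x$ is at distance at least $c_2m$ from $p$ and $q$.
\end{itemize}
For (a), parametrize the strands so that corresponding points lie in the same triangle. The shortest geodesics joining these points form a homotopy in $S$. For (b), note that a leaf segment of length at most $\rho$ crosses each edge at most once. If $T$ has $E$ edges, any $E$ consecutive chords thus have total length greater than $\rho$.

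Let $-\kappa^2<0$ be an upper bound for the curvature of $S$. Consider a geodesic triangle in the universal cover with one side of length at most $c_1$. By comparison with constant curvature $-\kappa^2$, a point of a second side at distance $t$ from the vertex it shares with the first is within $c_3\mathrm e^{-\kappa t}$ of the third side. Apply this to $pqq'$ and then to $q'pp'$. It shows that $\widetilde x$, and the point one unit further along $[p,q]$, are both within $c_4\mathrm e^{-\kappa c_2m}$ of $[p',q']$. Since a geodesic depends smoothly on two distinct points of it, the tangent line to $\lambda$ at $x$ is within $a\,\mathrm e^{-\kappa c_2m}$ of $\widehat\lambda'$, for a constant $a$. Exchanging $\lambda$ and $\lambda'$ completes the proof.
\end{proof}

\section{The Hausdorff dimension of $(\LL(S),\dH)$}
\label{sect:Dim}

\begin{proposition}
\label{prop:Poly}
As $\lambda$ ranges over $\LL(T)$, the set $W_m(\lambda)$ takes $O(m^{5n})$ values.
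\end{proposition}

The proof consists of two lemmas, of which the first is the key.

\begin{lemma}
\label{lem:Extreme}
Every element of $W_m(\lambda)$ is the itinerary of a strand that contains an extreme chord.
\end{lemma}

\begin{proof}
Let $(w_1,\dots,w_m)\in W_m(\lambda)$, and let $I_j$ be the set of terminal points of the strands with itinerary $(w_1,\dots,w_j)$. We show by induction that $I_j$ is an interval, and that the strands terminating at its end points each contain an extreme chord. For $j=1$, this is $(*)$.

Let $J$ be the interval formed by the initial points of the chords with itinerary $w_{j+1}$. These chords carry the non-empty interval $I_j\cap J$ monotonically onto $I_{j+1}$, which is therefore an interval. Each end point of $I_j\cap J$ is an end point of $I_j$ or of $J$. In the first case, the strand arriving there contains an extreme chord. In the second case, the chord leaving from there is extreme.
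\end{proof}

A \emph{diagram} is a finite set $F$ of chords of a lamination $\lambda\in\LL(T)$. These chords fit together into disjoint arcs and closed curves, and we call the ends of the arcs \emph{loose ends}. Orient the edges of $T$ once and for all. The \emph{code} of $F$ records:
\begin{itemize}
\item for each corner, its \emph{weight}, namely the number of chords of $F$ that cut it off;
\item for each loose end, the edge $e$ containing it, its rank among the points of $F\cap e$, and the side of $e$ on which it has no chord of $F$.
\end{itemize}

\begin{lemma}
\label{lem:Code}
Label the chords of a diagram $F$ by their corner and by their rank in that corner. The code of $F$ determines how the labelled chords are attached end to end. In particular, it determines the itineraries of the strands contained in $F$.
\end{lemma}

\begin{proof}
Fix a side of an edge $e$. Each point of $F\cap e$ either has a chord of $F$ on this side, or is recorded as a loose end lacking one. The code therefore gives the number of points of $F\cap e$, and the ranks of those that have such a chord. By $(*)$, the latter are shared among the bands in consecutive blocks of known order and size, monotonically within each block. We thus know which chord, if any, leaves each point of $F\cap e$ on each side.
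\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Poly}]
Let $F_m(\lambda)$ be the diagram formed by the chords that are at most $m$ steps away from an extreme chord along a leaf. By Lemma~\ref{lem:Extreme}, $W_m(\lambda)$ is the set of itineraries of the strands of length $m$ contained in $F_m(\lambda)$. By Lemma~\ref{lem:Code}, it is determined by the code of $F_m(\lambda)$.

This diagram has at most $2n(2m+1)$ chords. It has at most $4n$ loose ends, since each of its components contains an extreme chord. Its code thus consists of $n$ weights and at most $4n$ ranks, each of size $O(m)$, and of a bounded amount of other data. There are $O(m^{5n})$ such codes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Proposition~\ref{prop:Poly} and Lemma~\ref{lem:Diameter}, $\LL(T)$ is the union of $O(m^{5n})$ sets of diameter at most $a\,\mathrm e^{-bm}$. For every $s>0$, the product $m^{5n}\mathrm e^{-sbm}$ tends to $0$ as $m\to\infty$, so the $s$--dimensional Hausdorff measure of $\LL(T)$ is $0$. Finitely many $\LL(T)$ cover $\LL(S)$, and the theorem follows.
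\end{proof}

\section{The $d_{\log}$ metric}
\label{sect:Log}

The sets just used have $d_{\log}$--diameter $O(1/m)$, so $(\LL(S),d_{\log})$ has finite dimension. To reach the exponent $3|\chi(S)|$, we need fewer independent weights, and we must avoid paying for the loose ends. Train tracks take care of the first point, and a double count of the second.

Recall that a \emph{fattened train track} $\Phi$ is a finite union of rectangles in $S$, foliated by \emph{ties} and glued along their short sides. The short sides combine into arcs called \emph{switches}. We follow the conventions of \cite[\S2]{ZhuBon}. In particular, no complementary region is a disc with fewer than three spikes or an annulus without spikes. A lamination is \emph{carried} by $\Phi$ if it lies in the interior of $\Phi$ relative to $S$ and is transverse to the ties. We use two classical facts.
\begin{itemize}
\item[(i)] Every geodesic lamination is carried by some $\Phi$ \cite{PenHar, CanEpsGre, Bon01}. As this is an open condition, finitely many $\Phi$ suffice for all of $\LL(S)$.
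\item[(ii)] The systems of real weights on the rectangles that have equal sums on the two sides of each switch form a vector space of dimension at most $D=3|\chi(S)|$; see \cite[\S2.1]{PenHar} or \cite[Theorem~15]{Bon97}.
\end{itemize}

Fix $\Phi$, and let its switches and its $n$ rectangles take the place of the edges and corners of $T$. A chord is now an arc in which a leaf crosses a rectangle. Property $(*)$ clearly holds, and Lemmas~\ref{lem:Extreme} and~\ref{lem:Code} use nothing else. Lemma~\ref{lem:Diameter} also holds: a homotopy along the ties gives (a), and (b) follows from a positive lower bound for the lengths of chords.

\begin{proposition}
\label{prop:Sharp}
As $\lambda$ ranges over the laminations carried by $\Phi$, the set $W_m(\lambda)$ takes $O(m^D)$ values.
\end{proposition}

\begin{proof}
Let $k_j\leq 4n$ be the number of loose ends of $F_j(\lambda)$. We pass from $F_j(\lambda)$ to $F_{j+1}(\lambda)$ by adding the missing chord at each loose end. Hence $k_j$ never increases, and it drops whenever two of the growing ends meet. There is consequently a $j\in\{m,2m,\dots,(4n+1)m\}$ with $k_j=k_{j+m}$. Choose one, and set $k=k(\lambda)=k_j$.

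Prolong each of the $k$ loose ends of $F_j(\lambda)$ independently, by between $1$ and $m$ chords. No two ends meet, so we obtain $m^k$ different diagrams, each with $k$ loose ends and $O(m)$ chords. They all contain $F_m(\lambda)$, so the code of any one of them determines $W_m(\lambda)$.

These $m^k$ codes are distinct. Indeed, if two of the diagrams have the same code, the label-preserving bijection between them respects the attachments, by Lemma~\ref{lem:Code}. It fixes the extreme chords, which come first and last in their bands. Since every component contains an extreme chord, it fixes all chords.

Let $N_k$ be the number of values of $W_m(\lambda)$ with $k(\lambda)=k$. We have found at least $N_km^k$ codes with $k$ loose ends and $O(m)$ chords. On the other hand, the records of the loose ends of such a code can be chosen in $O(m^k)$ ways. They prescribe the difference between the sums of weights on the two sides of each switch. By (ii), the weights then lie in an affine subspace of dimension at most $D$. This subspace is parametrized by at most $D$ of the coordinates, so it contains $O(m^D)$ integer points of size $O(m)$. Therefore $N_km^k=O(m^{k+D})$, and we conclude by summing $N_k=O(m^D)$ over $k\leq4n$.
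\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Log}]
By (i), Proposition~\ref{prop:Sharp} and Lemma~\ref{lem:Diameter}, $\LL(S)$ is covered by $O(m^D)$ sets of $\dH$--diameter at most $a\,\mathrm e^{-bm}$. Taking the least $m$ with $a\,\mathrm e^{-bm}\leq\varepsilon$ gives the first statement. The second follows because these sets have $d_{\log}$--diameter $O(1/m)$.
\end{proof}

\begin{remark}
When $S$ is closed and orientable of genus $g$, the exponent $3|\chi(S)|=6g-6$ in the covering estimate is optimal. For large $L$, there are at least $cL^{6g-6}$ simple closed geodesics of length at most $L$ \cite{Mir}, and a change of metric affects only the constant $c>0$. Let $\eta$ be one fifth of the systole of $S$. If two of these geodesics are at $\dH$--distance less than $\mathrm e^{-CL}$, with $C$ a large constant, they have lifts that stay $\eta$--close for a length $2L$, starting from a point $x$ of the first. The corresponding covering translations $\alpha$ and $\beta$ then satisfy $d(\alpha\beta x,\beta\alpha x)\leq4\eta$. They must commute, so the two geodesics coincide. Distinct ones are therefore at least $\mathrm e^{-CL}$ apart.
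\end{remark}

\end{document}
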